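\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\snr}{\mathsf{S}}
\newcommand{\inr}{\mathsf{I}}
\newcommand{\lo}{\underline{t}}
\newcommand{\hi}{\overline{t}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{The Approximate Capacity Region of the Two-User Gaussian Interference Channel with Arbitrary Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, to within an explicit additive gap, the ergodic capacity region of the two-user Gaussian Interference Channel (G-IC) with memoryless fading. The four gains may have any joint law. Each transmitter may have its own arbitrary side information about the current gains, or none. Earlier approximations required that the transmitters know the interference they cause, that the gains be concentrated on the dB scale, or that one cross link be absent.

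The approximating region is a union of Han--Kobayashi polygons indexed by two \emph{profiles}, which specify the fraction of each signal level that is private. With $m$ real dimensions per fading block, the gap is at most $4.47+\frac1m\log(28+16\varsigma^2)$ bits per real dimension at all powers. Here $\varsigma$ measures, in steps of 6~dB, how uncertain a transmitter is about the interference it causes. The gap is also $O(\log\log\min(\snr,\inr))$ uniformly over all fading laws, where $\snr$ and $\inr$ are the average signal and interference powers. The generalized Degrees of Freedom (gDoF) region follows exactly.

The converse rests on a tangent inequality that assigns a profile to an arbitrary code. In the achievable scheme the common message selects a constellation, the private message selects a point in it, and the private interference is treated as noise. Under fading, non-Gaussian inputs are necessary: the Han--Kobayashi scheme with Gaussian inputs can lose a fifth of the sum capacity at high power.
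\end{abstract}

\section{Introduction}

We study the two-user fading G-IC whose outputs in block $i\in[1:n]$ are
\begin{align}
Y_{k,i}=H_{k1,i}X_{1,i}+H_{k2,i}X_{2,i}+Z_{k,i},\qquad k\in[1:2].
\label{eq:model}
\end{align}
All signals lie in $\mathbb{R}^m$, and the noise entries are i.i.d.\ $\mathcal{N}(0,1)$. Each $H_{kj}$ is a magnitude $g_{kj}\ge0$ times an orthogonal matrix. Thus $m=1$ is the real fast-fading channel, $m=2$ covers the complex one, and larger $m$ covers longer coherence times.

The \emph{state} $\Omega=(H_{11},H_{12},H_{21},H_{22},Q_1,Q_2)$ is i.i.d.\ over blocks and independent of the messages and the noise. The variable $Q_j$, which takes values in a standard Borel space, is the Channel State Information at Transmitter $j$ (CSIT). A constant $Q_j$ means no CSIT. The law of $\Omega$ is known to all nodes and is arbitrary, except that $\E\log(1+g_{kj}^2)<\infty$. The codeword $X_j^n$ is a function of the message $W_j$ and of $Q_j^n$, and satisfies $\sum_i\E\|X_{j,i}\|^2\le nm$. The messages are independent and uniform, and receiver $k$ decodes $W_k$ from $(Y_k^n,\Omega^n)$. Rates are in bits per real dimension, and $\mathcal{C}$ is the capacity region.

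Write $\bar k=3-k$. Given eight numbers $A_k,B_k,C_k,D_k$, $k\in[1:2]$, let $\mathcal{P}(A,B,C,D)$ be the set of $(R_1,R_2)\in\mathbb{R}^2$ such that, for both values of $k$,
\begin{subequations}\label{eq:polygon}
\begin{align}
R_k&\le C_k,\\
R_1+R_2&\le D_k+A_{\bar k},\label{eq:DA}\\
R_1+R_2&\le B_1+B_2,\\
2R_k+R_{\bar k}&\le D_k+A_k+B_{\bar k}.
\end{align}
\end{subequations}
The Han--Kobayashi (HK) theorem \cite{HK}, in the form of \cite{CMGE} and \cite[Theorem~6.4]{EGK}, is the following. On a memoryless interference channel, let $(U_1,X_1)$ and $(U_2,X_2)$ be independent and meet the input constraints. Then every nonnegative pair that satisfies \eqref{eq:polygon} strictly is achievable, where
\begin{equation}\label{eq:HK}
\begin{aligned}
A_k&=I(X_k;Y_k|U_1,U_2),& B_k&=I(X_k,U_{\bar k};Y_k|U_k),\\
C_k&=I(X_k;Y_k|U_{\bar k}),& D_k&=I(X_k,U_{\bar k};Y_k).
\end{aligned}
\end{equation}

Without fading, Gaussian inputs in \eqref{eq:HK} come within half a bit of capacity \cite{ETW}. The rule is to make each private signal arrive at the noise floor of the other receiver. A transmitter that does not know its cross gain cannot follow this rule. This paper finds what replaces it, and proves that no code does substantially better.

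\subsection{Past Work}

For constant gains, Dytso, Tuninetti and Devroye \cite{DTD} showed that interference with a discrete component can be treated as noise at little cost. Their mixed inputs, which are sums of a discrete and a Gaussian variable, approach the capacity of all symmetric and many asymmetric channels. Their gap is either constant, or of order $\log\log\min(\snr,\inr)$ outside an outage set of gains. They name other channel models as a direction for further work. Qiu, Huang and Yuan \cite{QHY} later obtained a constant gap with purely discrete inputs. In that setting the approximate capacity was already known, and discrete inputs offer a simpler way to reach it.

With fading, the approximate capacity itself has been open. Channels with full CSIT were studied in \cite{Tuninetti,Sankar}. Farsani \cite{Farsani} obtained a one-bit gap when each transmitter knows the strength of the interference it causes. Without CSIT, Sebastian, Karakus and Diggavi \cite{SKD} obtained a gap governed by $\log\E g^2-\E\log g^2$. This quantity is small for Rayleigh fading. However, it grows in proportion to the dB-variance for log-normal fading, and it is infinite for a link that is sometimes off.

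For arbitrary laws without CSIT, Tse and Yates \cite{TY} approximated the capacity of the two-user fading broadcast channel by assigning binary signal levels to users. Zhu and Guo \cite{ZG} used that approach for the interference channel with one cross link absent, and obtained a gap of 12.8 bits per complex symbol. With both cross links present, the available results concern erasure models. These include the single-level model of \cite{Vahid} and the layered model of \cite{ZS}, whose outer bound is tight in several regimes. The compound channel of \cite{RPV} is a different problem, because there a codeword sees only one state. To our knowledge, even the gDoF region of \eqref{eq:model} was unknown for general fading without CSIT.

Several known ideas enter the proofs. Signal levels are used as in \cite{BT,TY,ZG}. Proposition~\ref{prop:slope} is a version of the extrinsic-information calculus of \cite{AKB,MMRU}, and of the diminishing-returns property of multilinear extensions \cite{CCPV}. The inputs use Owen's digit scrambling \cite{Owen}. They are analyzed with the collision bound of \cite[Appendix~A]{DTD}, in a way that resembles second-moment estimates for projections of Cantor sets \cite{PS}. The main new steps are the tangent inequality of Proposition~\ref{prop:tangent} and its use in Proposition~\ref{prop:outer}.

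\subsection{Contributions and Paper Outline}

\begin{enumerate}
\item Section~\ref{sec:tools} develops two tools. The first bounds the information that any code reveals through a fading link by a linear function of the fading law. The second constructs inputs that have a prescribed entropy at every resolution, and whose sums have nearly the largest possible entropy for all gains.
\item Section~\ref{sec:bounds} defines an explicit region $\mathcal{R}$ and proves an inner and an outer bound in terms of it.
\item Section~\ref{sec:gap} contains the main result, Theorem~\ref{thm:main}: $\mathcal{R}$ approximates $\mathcal{C}$ for every law of the state. There is no outage set.
\item Section~\ref{sec:gdof} gives the exact gDoF region.
\item Section~\ref{sec:needed} shows that both parts of the scheme are needed. Gaussian HK coding can lose a constant fraction of the rate, and so can treating all interference as noise with arbitrary i.i.d.\ inputs.
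\end{enumerate}

\subsection{Notation}

Logarithms are in base 2, $[x]^+=\max(x,0)$, $[n_1:n_2]$ is an integer interval, and $h(\cdot)$ is differential entropy. The \emph{level} of a link of magnitude $g$ is the integer $a=\lfloor\frac12\log(1+g^2)\rfloor$, so that
\begin{align}
4^a-1\le g^2<4^{a+1}.\label{eq:level}
\end{align}
At receiver $k$, the level of the direct link is $a_k$, that of the cross link is $b_k$, and $\mu_k=\min(a_k,b_k)$. Transmitter $j$ therefore causes interference at level $b_{\bar j}$. We write $\snr_k=\E g_{kk}^2$ and $\inr_k=\E g_{k\bar k}^2$.

\section{Main Tools}\label{sec:tools}

\subsection{Profiles and Tails}

Fix one transmitter, with CSIT $Q$. A \emph{profile} is a measurable function $\lambda(q,l)\in[0,1]$, defined for integers $l\ge1$. We associate with it
\begin{align*}
\Lambda(t)=\sum_{l=1}^{t}\lambda(Q,l),\qquad t=0,1,2,\ldots,
\end{align*}
which is random through $Q$. One should think of $\lambda(q,l)$ as the private fraction of the $l$-th binary digit of the input.

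A \emph{tail} is a measurable function $p(q,l)\in[0,1]$ that is nonincreasing in $l$ and has $\E\sum_lp(Q,l)<\infty$. Tails and profiles are ordered pointwise. Put
\begin{align*}
\langle\lambda,p\rangle=\E\sum_{l\ge1}\lambda(Q,l)\,p(Q,l).
\end{align*}
A \emph{depth} is a nonnegative integer function $T$ of the state with finite mean. Its tail is $p_T(q,l)=\Pr[T\ge l\,|\,Q=q]$, and $\langle\lambda,p_T\rangle=\E\Lambda(T)$.

\subsection{A Tangent Inequality for Arbitrary Codes}

Fix a code for this transmitter, with codeword $X^n$. For $i\in[1:n]$ and $l\ge0$, define the auxiliary observations
\begin{align*}
\xi_{i,l}=\sqrt{\gamma_l}\,X_i+N_{i,l},\qquad \gamma_0=1,\quad\gamma_l=3\cdot4^{l-1}\ \ (l\ge1),
\end{align*}
where the $N_{i,l}$ are standard Gaussian vectors, independent of each other and of everything else. Since $\sum_{l\le t}\gamma_l=4^t$, the estimate $\hat X_i(t)=4^{-t}\sum_{l=0}^t\sqrt{\gamma_l}\,\xi_{i,l}$ satisfies
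\begin{align}
\hat X_i(t)-X_i\sim\mathcal{N}(0,4^{-t}I_m).\label{eq:estimate}
\end{align}
Let $\xi_0=(\xi_{i,0})_{i\le n}$. For a finite set $E$ of pairs $(i,l)$ with $l\ge1$, put
\begin{align*}
f(E|q^n)=I(X^n;\xi_E\,|\,\xi_0,\,Q^n=q^n).
\end{align*}
Let $\Theta_1,\ldots,\Theta_n$ be i.i.d.\ uniform on $(0,1)$ and independent of everything else. For a tail $p$, define
\begin{align*}
E^p=\{(i,l):\Theta_i\le p(Q_i,l)\},\qquad F(p)=\frac1{nm}\E f(E^p|Q^n).
\end{align*}
Thus $F(p)$ is the information revealed when each block is observed to an independent depth with tail $p$. For a depth $T$ we write $F(T)=F(p_T)$. Clearly $F(0)=0$.

\begin{prop}\label{prop:slope}
To each tail $p$ one can assign a profile $\lambda_p$ such that, whenever $p\le p'$, we have $\lambda_{p'}\le\lambda_p$ and
\begin{align}
\langle\lambda_{p'},p'-p\rangle\le F(p')-F(p)\le\langle\lambda_p,p'-p\rangle.\label{eq:slope}
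\end{align}
\end{prop}
\begin{IEEEproof}
Adding a new pair $(i,l)$ to $E$ increases $f$ by
\begin{align*}
h(\xi_{i,l}\,|\,\xi_E,\xi_0,Q^n=q^n)-h(N_{i,l}).
\end{align*}
This increment is nonnegative, and it does not increase when $E$ grows. Let $\Delta_{i,l}(E)$ be its value when the pairs of $E$ in block $i$ are first replaced by $(i,1),\ldots,(i,l-1)$. By \eqref{eq:estimate}, the vector $\xi_{i,l}-\sqrt{\gamma_l}\hat X_i(l-1)$ is $\mathcal{N}(0,4I_m)$. Hence $0\le\Delta_{i,l}(E)\le m$, and
\begin{align*}
\lambda_p(q,l)=\frac1{nm}\sum_{i=1}^n\E\big[\Delta_{i,l}(E^p)\,\big|\,Q_i=q\big]
\end{align*}
is a profile. If $p\le p'$, then $E^p\subseteq E^{p'}$, so $\lambda_{p'}\le\lambda_p$.

Now add the pairs of $E^{p'}\setminus E^p$ to $E^p$ one at a time, in increasing order of $l$ within each block. The increment due to $(i,l)$ lies between $\Delta_{i,l}(E^{p'})$ and $\Delta_{i,l}(E^p)$. Neither of these depends on $\Theta_i$. Given $Q^n$ and the other $\Theta$'s, the pair $(i,l)$ belongs to $E^{p'}\setminus E^p$ with probability $p'(Q_i,l)-p(Q_i,l)$. Taking expectations gives \eqref{eq:slope}.
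\end{IEEEproof}

Proposition~\ref{prop:slope} compares only ordered tails, and the tails of a direct link and a cross link need not be ordered. The next result gives one linear bound that is exact at a reference tail and valid on a whole increasing family, however that family crosses the reference. The idea is to read off the slope of each level at the point where that level crosses.

\begin{prop}[Tangent inequality]\label{prop:tangent}
Let $p^*$ and $p^1\le p^2\le\cdots\le p^M$ be tails. There is a profile $\lambda$ such that
\begin{align}
F(p)-F(p^*)\le\langle\lambda,p-p^*\rangle\label{eq:tangent}
\end{align}
for every $p\in\{p^1,\ldots,p^M\}$ and for every tail $p\le p^*$.
\end{prop}
\begin{IEEEproof}
Put $p^0=0$ and $\bar p^{\,\nu}=\max(p^\nu,p^*)$, so that $p^*=\bar p^{\,0}\le\cdots\le\bar p^{\,M}$. For $x=(q,l)$, let $\nu(x)$ be the largest $\nu\in[0:M]$ with $p^\nu(x)\le p^*(x)$. Define
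\begin{align*}
\lambda(x)=\lambda_{\bar p^{\,\nu(x)}}(x).
\end{align*}
Then $\lambda\le\lambda_{p^*}$, so the left inequality in \eqref{eq:slope} gives \eqref{eq:tangent} for all $p\le p^*$.

If $\bar p^{\,\nu+1}(x)>\bar p^{\,\nu}(x)$, then $p^{\nu+1}(x)>p^*(x)$. In that case $\nu(x)\le\nu$, and so $\lambda_{\bar p^{\,\nu}}(x)\le\lambda(x)$. The right inequality in \eqref{eq:slope} therefore gives $F(\bar p^{\,\nu+1})-F(\bar p^{\,\nu})\le\langle\lambda,\bar p^{\,\nu+1}-\bar p^{\,\nu}\rangle$. Summing these bounds,
\begin{align}
F(\bar p^{\,\nu})-F(p^*)\le\langle\lambda,\bar p^{\,\nu}-p^*\rangle.\label{eq:up}
\end{align}
If $\bar p^{\,\nu}(x)>p^\nu(x)$, then $p^\nu(x)<p^*(x)$. In that case $\nu(x)\ge\nu$, and so $\lambda_{\bar p^{\,\nu}}(x)\ge\lambda(x)$. The left inequality in \eqref{eq:slope} gives
\begin{align}
F(\bar p^{\,\nu})-F(p^\nu)\ge\langle\lambda,\bar p^{\,\nu}-p^\nu\rangle.\label{eq:down}
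\end{align}
Subtracting \eqref{eq:down} from \eqref{eq:up} proves \eqref{eq:tangent} for $p=p^\nu$.
\end{IEEEproof}

\subsection{Scrambled Inputs and Their Sums}\label{sec:scrambled}

Let $\kappa(0)=0,\kappa(1),\kappa(2),\ldots$ be integers with $\kappa(t)-\kappa(t-1)\in[0:m]$. Suppose that this increment is $0$ for $t\le\lo$ and is $m$ for $t>\hi$, where $0\le\lo\le\hi\le\infty$ and $\lo$ is finite. We call $[\lo,\hi]$ the \emph{window} and $w=\hi-\lo$ its width. The window $[0,\infty]$ imposes no restriction.

Let $U=(\pi_v)$ be a family of independent uniform permutations of $\{0,1\}^m$, indexed by the finite words $v$ over $\{0,1\}^m$. Let $V=(V_1,V_2,\ldots)$ be i.i.d.\ uniform on $\{0,1\}^m$ and independent of $U$. Obtain $\tilde V_t$ from $V_t$ by keeping its first $\kappa(t)-\kappa(t-1)$ bits and setting the others to zero. The \emph{scrambled input} is
\begin{align}
X=\sqrt3\sum_{t\ge1}2^{-t}(2d_t-\mathbf{1}),\qquad d_t=\pi_{\tilde V_1\cdots\tilde V_{t-1}}(\tilde V_t).\label{eq:input}
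\end{align}
The digits $d_t$ are i.i.d.\ uniform. Hence $X$ is uniform on $[-\sqrt3,\sqrt3]^m$ and has unit power per dimension. Given $U$, its first $t$ digits take $2^{\kappa(t)}$ equally likely values.

If $\hi<\infty$, then given $U$ the input is a point of a finite constellation plus a small independent uniform term. It is thus a mixed input in the spirit of \cite{DTD}, with a constellation chosen by $U$.

\begin{prop}\label{prop:sums}
Let $H_1,H_2$ be fixed links with levels $a,b$, and let $\mu=\min(a,b)$. Let $X_1,X_2$ be independently generated scrambled inputs, with sequences $\kappa_j$, window widths $w_j$ and permutation families $U_j$. Put $Y=H_1X_1+H_2X_2+Z$ and, for $J\subseteq\{1,2\}$,
\begin{align*}
G_J=h(Y|U_j:j\in J)-h(Z)+\frac m2\log\frac{2\pi\eu}{9}.
\end{align*}
Then
\begin{subequations}\label{eq:G}
\begin{align}
G_\emptyset&\ge m\max(a,b),\label{eq:G0}\\
G_{\{1\}}&\ge mb+\kappa_1([a-b]^+)-1,\label{eq:G1}\\
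G_{\{2\}}&\ge ma+\kappa_2([b-a]^+)-1,\label{eq:G2}\\
G_{\{1,2\}}&\ge\min_{s\in[0:\mu]}\{ms+\kappa_1(a-s)+\kappa_2(b-s)\}\notag\\
&\qquad-\log\big(3+\min(w_1,\mu)+\min(w_2,\mu)\big).\label{eq:G12}
\end{align}
\end{subequations}
Moreover,
\begin{align}
h(H_2X_2+Z|U_2)-h(Z)\le\kappa_2(b)+\frac m2\log5.\label{eq:damage}
\end{align}
\end{prop}
\begin{IEEEproof}
\emph{Step 1: reduction to collisions.} Let $(X_1',X_2')$ be a conditionally independent copy of $(X_1,X_2)$ given $(U_j)_{j\in J}$. Put
\begin{align*}
\mathcal{E}_J=\E\exp\Big(-\tfrac14\|H_1(X_1-X_1')+H_2(X_2-X_2')\|^2\Big).
\end{align*}
The squared $L^2$ norm of the conditional density of $Y$ has mean $(4\pi)^{-m/2}\mathcal{E}_J$. By Jensen's inequality, $h(Y|U_j:j\in J)\ge\frac m2\log(4\pi)-\log\mathcal{E}_J$. With $c=2\sqrt\pi/3>1$, this reads
\begin{align}
G_J\ge-\log(c^{-m}\mathcal{E}_J).\label{eq:collision}
\end{align}

\emph{Step 2: one input.} Let $\bar X,\bar X'$ be independent and uniform on the cube, and let $H$ have magnitude $g$ and level $a$. For every $z\in\mathbb{R}^m$,
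\begin{align}
\E\,\eu^{-\|H(\bar X-\bar X')+z\|^2/4}\le c^m2^{-ma}.\label{eq:uniform}
\end{align}
This is trivial for $a=0$. For $a\ge1$, the density of $H\bar X$ is at most $(2\sqrt3g)^{-m}$, the Gaussian function integrates to $(4\pi)^{m/2}$, and $g^2\ge\frac34 4^a$ by \eqref{eq:level}.

Next let $X,X'$ be scrambled inputs with the same $U$ and independent $V,V'$. Let $L$ be the number of initial digits on which they agree. This is also the number of initial letters on which $\tilde V$ and $\tilde V'$ agree. Hence
\begin{align*}
\Pr[L\ge t]=2^{-\kappa(t)},\qquad\Pr[L=t]\le2^{-\kappa(t)}(1-2^{-m}).
\end{align*}
Given $L=t$, the first $t$ digits are equal and uniform, the next digits form a uniform pair of distinct symbols, and all later digits are independent and uniform. This conditional law $\nu_t$ does not depend on $\kappa$. The law of $(\bar X,\bar X')$ is $\sum_t2^{-mt}(1-2^{-m})\nu_t$.

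Put $K=\min(L,\hi)$, which lies in the window and satisfies $\Pr[K\ge t]\le2^{-\kappa(t)}$. The sequence $mt-\kappa(t)$ is nondecreasing and is constant for $t\ge\hi$. Also, $L$ is a.s.\ finite if $\hi$ is finite. Comparing the weights of the $\nu_t$ shows that, for every integer $\tau\ge0$, the law of $(X,X')$ restricted to $\{K\le\tau\}$ is at most $2^{m\tau-\kappa(\tau)}$ times the law of $(\bar X,\bar X')$. So \eqref{eq:uniform} gives
\begin{align}
\E\Big[\eu^{-\|H(X-X')+z\|^2/4}\,1\{K\le\tau\}\Big]\le c^m2^{-m(a-\tau)-\kappa(\tau)}.\label{eq:split}
\end{align}

\emph{Step 3: two inputs.} For $j\notin J$, the variables $X_j,X_j'$ are independent and uniform. For $j\in J$, define $K_j$ as in Step~2. Applying \eqref{eq:uniform} to the stronger link proves \eqref{eq:G0}.

For $J=\{1\}$, put $\tau=[a-b]^+$. By \eqref{eq:uniform} for user~2, the event $\{K_1\ge\tau\}$ contributes at most $c^m2^{-mb-\kappa_1(\tau)}$ to $\mathcal{E}_J$. Its complement is empty unless $a>b$, and then \eqref{eq:split} bounds its contribution by the same amount. This proves \eqref{eq:G1}, and \eqref{eq:G2} is symmetric.

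For $J=\{1,2\}$, write $\phi(s)=ms+\kappa_1(a-s)+\kappa_2(b-s)$. The event $\{K_1\ge a,K_2\ge b\}$ contributes at most $2^{-\phi(0)}$. Outside it, suppose first that $a-K_1\ge b-K_2$, so that $a-K_1>0$. Then $s=\min(a-K_1,b)$ lies in $[0:\mu]$, and the event
\begin{align}
\{K_1\le a-s,\ K_2\ge b-s\}\label{eq:event}
\end{align}
occurs. There are at most $1+\min(w_1,\mu)$ possible values of this $s$. For each of them, condition on the variables of user~2 and apply \eqref{eq:split}. This shows that \eqref{eq:event} contributes at most $c^m2^{-\phi(s)}$. The case $a-K_1<b-K_2$ is symmetric and gives at most $1+\min(w_2,\mu)$ further terms. Summing and using \eqref{eq:collision} proves \eqref{eq:G12}.

\emph{Step 4: proof of \eqref{eq:damage}.} Given $U_2$, the first $b$ digits of $X_2$ have entropy $\kappa_2(b)$. The rest of the series \eqref{eq:input} has power $4^{-b}$ per dimension, so by \eqref{eq:level} it is received with power less than $4$. The chain rule and the Gaussian bound on entropy give \eqref{eq:damage}.
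\end{IEEEproof}

\section{An Achievable Region and an Outer Bound}\label{sec:bounds}

For profiles $\lambda_1,\lambda_2$ of the two transmitters, define
\begin{subequations}\label{eq:ABCD}
\begin{align}
A_k&=\E\Big[\min_{s\in[0:\mu_k]}\{s+\Lambda_k(a_k-s)+\Lambda_{\bar k}(b_k-s)\}-\Lambda_{\bar k}(b_k)\Big],\label{eq:A}\\
B_k&=\E\big[b_k+\Lambda_k([a_k-b_k]^+)-\Lambda_{\bar k}(b_k)\big],\\
C_k&=\E\big[a_k+\Lambda_{\bar k}([b_k-a_k]^+)-\Lambda_{\bar k}(b_k)\big],\\
D_k&=\E\big[\max(a_k,b_k)-\Lambda_{\bar k}(b_k)\big].
\end{align}
\end{subequations}
The region that approximates capacity is
\begin{align}
\mathcal{R}=\bigcup_{\lambda_1,\lambda_2}\mathcal{P}(A,B,C,D)\subseteq\mathbb{R}^2.\label{eq:R}
\end{align}
The quantities $B_k,C_k,D_k$ are affine in the profiles, and $A_k$ is an average of minima of affine functions. So $\mathcal{R}$ is convex. When the state takes finitely many values, maximizing a weighted sum over $\mathcal{R}$ is a finite linear program.

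\begin{rem}
For constant gains, take $\Lambda_k(t)=[t-b_{\bar k}]^+$, which is the noise-floor rule of \cite{ETW}. Then $A_k=[a_k-b_{\bar k}]^+$, $B_k=\max(b_k,a_k-b_{\bar k})$, $C_k=a_k$ and $D_k=\max(a_k,b_k)$. These values give the deterministic capacity region of \cite{BT}.
\end{rem}

We use two properties of \eqref{eq:polygon}, both seen by inspection.
\begin{itemize}
\item[(P1)] For any real $r_1,r_2$, the polygon is unchanged if each $(A_k,B_k,C_k,D_k)$ is replaced by $(A_k+r_k,\ B_k+r_k-r_{\bar k},\ C_k,\ D_k-r_{\bar k})$.
\item[(P2)] Subtracting $\delta_k$ from all four numbers of receiver $k$, for $k\in[1:2]$, translates the polygon by $-(\delta_1,\delta_2)$.
\end{itemize}

\begin{prop}[Inner bound]\label{prop:inner}
For each transmitter $j$, choose a window $[\lo_j,\hi_j]$ that may depend measurably on $Q_j$. Let $w_j$ be its width, and assume that $\eta_j=\E\,\mathrm{dist}(b_{\bar j},[\lo_j,\hi_j])$ is finite. Put
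\begin{align}
\delta_k=1.63+\eta_{\bar k}+\frac1m\E\log\big(12+4\min(w_1,\mu_k)+4\min(w_2,\mu_k)\big).\label{eq:delta}
\end{align}
If $(R_1,R_2)\in\mathcal{R}$, then $([R_1-\delta_1]^+,[R_2-\delta_2]^+)\in\mathcal{C}$.
\end{prop}
\begin{IEEEproof}
Let $\lambda_1,\lambda_2$ be profiles whose polygon contains $(R_1,R_2)$. We have $R_k\le C_k\le\E\frac12\log(1+g_{kk}^2)$. So if some $R_k-\delta_k\le0$, it suffices to silence user $k$ and give the other user a point-to-point code. Assume from now on that both differences are positive.

\emph{Step 1: fitting the profiles to the windows.} Let $\tilde\lambda_j$ equal $0$ for $l\le\lo_j$, equal $1$ for $l>\hi_j$, and equal $\lambda_j$ in between. The function $\Lambda_j-\tilde\Lambda_j$ is 1-Lipschitz and takes its maximum value $\Lambda_j(\lo_j)$ throughout the window. Hence, for all $t$,
\begin{align*}
\Lambda_j(\lo_j)-\mathrm{dist}(t,[\lo_j,\hi_j])\le\Lambda_j(t)-\tilde\Lambda_j(t)\le\Lambda_j(\lo_j).
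\end{align*}
Let $e_j=\E\Lambda_j(\lo_j)$, which is at most $\E b_{\bar j}+\eta_j<\infty$. The numbers \eqref{eq:ABCD} for the new profiles satisfy
\begin{align*}
\tilde A_k&\ge A_k-e_k-\eta_{\bar k},&\tilde B_k&\ge B_k-e_k+e_{\bar k}-\eta_{\bar k},\\
\tilde C_k&\ge C_k-\eta_{\bar k},&\tilde D_k&\ge D_k+e_{\bar k}-\eta_{\bar k}.
\end{align*}
By (P1) and (P2), the new polygon contains $(R_1-\eta_2,R_2-\eta_1)$.

\emph{Step 2: the HK region.} In each block, transmitter $j$ forms $X_j$ from $(U_j,V_j)$ by \eqref{eq:input}, with $\kappa_j(t)=\lfloor m\tilde\Lambda_j(t)\rfloor$. This sequence depends only on the current $Q_j$, and it has the required increments and window. We obtain a memoryless interference channel with inputs $(U_j,V_j)$ and outputs $(Y_k,\Omega)$. Apply \eqref{eq:HK} to it, with auxiliaries $U_j$.

The four mutual informations of receiver~1 all have the form
\begin{align}
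h(Y_1|\Omega,(U_j)_{j\in J})-h(H_{12}X_2+Z_1|\Omega,U_2),\label{eq:terms}
\end{align}
with $J=\{1,2\},\{1\},\{2\},\emptyset$ for $A_1,B_1,C_1,D_1$, respectively. Apply Proposition~\ref{prop:sums} in each state, and use $m\tilde\Lambda_j-1\le\kappa_j\le m\tilde\Lambda_j$. After division by $m$, the last three terms fall short of $\tilde B_1,\tilde C_1,\tilde D_1$ by at most
\begin{align}
\frac12\log\frac{10\pi\eu}9+\frac2m<1.63+\frac2m.\label{eq:loss}
\end{align}
The first falls short of $\tilde A_1$ by at most this amount plus $\frac1m\E\log(3+\min(w_1,\mu_1)+\min(w_2,\mu_1))$. Receiver~2 is symmetric. By (P2), the pair $(R_1-\delta_1,R_2-\delta_2)$ satisfies the HK inequalities strictly.

Finally, the HK theorem is needed only for finite input alphabets. Truncating \eqref{eq:input} to finitely many digits makes the alphabets finite and the power less than one. The truncated inputs are bounded and converge uniformly, so in each state the entropies in \eqref{eq:terms} converge. After subtracting $h(Z_1)$ they lie in $[0,\frac m2\log(1+g_{11}^2+g_{12}^2)]$, so their means converge too. The strict inequalities therefore survive a long enough truncation.
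\end{IEEEproof}

\begin{prop}[Outer bound]\label{prop:outer}
If $(R_1,R_2)\in\mathcal{C}$, then $(R_1-2.59,R_2-2.59)\in\mathcal{R}$.
\end{prop}
\begin{IEEEproof}
Fix a code, let $F_1,F_2$ be its functions from Section~\ref{sec:tools}, and put
\begin{align*}
\rho_k=\frac1{nm}I(X_k^n;Y_k^n|\Omega^n)-\log6.
\end{align*}
Since $\log6<2.59$, by Fano's inequality it suffices to show that $(\rho_1,\rho_2)\in\mathcal{R}$.

\emph{Step 1: a family of genies.} We claim that, for every depth $S$,
\begin{align}
\rho_k\le\E S+F_k([a_k-S]^+)+F_{\bar k}([b_k-S]^+)-F_{\bar k}(b_k).\label{eq:genie}
\end{align}
Take $k=1$. Given $\Omega^n$, the codewords are independent, and the law of $X_j^n$ depends only on $Q_j^n$. Given $Q_j^n$, the states of different blocks are independent. Hence revealing the observations $1\le l\le T(\Omega_i)$ of user $j$ in every block gives exactly $nmF_j(T)$ bits about $X_j^n$, conditionally on $\Omega^n$ and on that user's $\xi_0$. Write
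\begin{align}
I(X_1^n;Y_1^n|\Omega^n)=I(X_1^n,X_2^n;Y_1^n|\Omega^n)-I(X_2^n;Y_1^n|X_1^n,\Omega^n).\label{eq:diff}
\end{align}

The observations $1\le l\le b_1$ of user~2 have total signal-to-noise ratio $4^{b_1}-1\le g_{12}^2$. They are therefore a degraded version of $H_{12}X_2+Z_1$. Conditioning on $\xi_0$ only reduces their information about $X_2^n$, because all observations are independent given $X_2^n$. So the last term of \eqref{eq:diff} is at least $nmF_2(b_1)$.

To bound the other term, give the receiver the observations $0\le l\le T_j$ of each user $j$, where $T_1=[a_1-S]^+$ and $T_2=[b_1-S]^+$. By the power constraint, the observations with $l=0$ carry at most $nm/2$ bits per user. The others carry $nm(F_1(T_1)+F_2(T_2))$ bits. In each block, given the state, $Y_1-H_{11}\hat X_1(T_1)-H_{12}\hat X_2(T_2)$ is Gaussian with variance
\begin{align*}
1+g_{11}^24^{-T_1}+g_{12}^24^{-T_2}\le9\cdot4^S
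\end{align*}
per dimension, by \eqref{eq:level} and \eqref{eq:estimate}. Thus $Y_1^n$ adds at most $nm(\E S+\log3)$ bits. This proves \eqref{eq:genie}.

\emph{Step 2: profiles for ordered genies.} Call a depth $S$ a \emph{cut} at receiver $k$ if $S\le\mu_k$. Let $A_k^S$ be the expression \eqref{eq:A} with $s=S$ in place of the minimum, so that $A_k=\min_SA_k^S$. Suppose that each receiver is given a finite family of cuts that is totally ordered pointwise. We show that some pair of profiles satisfies \eqref{eq:polygon} at $(\rho_1,\rho_2)$, with each occurrence of $A_k$ replaced by $A_k^S$ for any $S$ in the family of receiver $k$.

Apply Proposition~\ref{prop:tangent} to transmitter $k$. Take as $p^*$ the tail of $b_{\bar k}$. Take as the increasing family the tails of $[a_k-b_k]^+=a_k-\mu_k$ and of the depths $a_k-S$, for the given cuts $S$ at receiver $k$. We obtain a profile $\lambda_k$ such that, with $r_k=F_k(b_{\bar k})-\E\Lambda_k(b_{\bar k})$,
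\begin{align*}
F_k(T)\le r_k+\E\Lambda_k(T)
\end{align*}
for all these depths and for every depth $T\le b_{\bar k}$. Now use \eqref{eq:genie} with a given cut $S$, with $S=b_k$, with $S=a_k$, and with $S=\max(a_k,b_k)$. Since $F_j(0)=0$, the results are, in that order,
\begin{align*}
\rho_k\le A_k^S+r_k,\qquad\rho_k\le B_k+r_k-r_{\bar k},\qquad\rho_k\le C_k,\qquad\rho_k\le D_k-r_{\bar k}.
\end{align*}
Each inequality in \eqref{eq:polygon} is a sum of these, and $r_1,r_2$ cancel as in (P1).

\emph{Step 3: one pair of profiles for all genies.} A \emph{test} consists of one of the seven inequalities \eqref{eq:polygon}, together with a cut $S$ at receiver $k$ if that inequality contains $A_k$. Each inequality contains at most one $A_k$, with coefficient one. The \emph{slack} of a test is its right side minus its left side at $(\rho_1,\rho_2)$, with $A_k^S$ in place of $A_k$. We must find profiles for which every slack is nonnegative.

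The profiles of transmitter $j$ form a convex weak-$*$ compact subset of $L^\infty$, taken with respect to the law of $Q_j$ times counting measure. Every slack is affine and continuous, since $\E\Lambda_j(T)=\langle\lambda_j,p_T\rangle$ and $p_T$ is integrable.

Suppose that no pair of profiles passes all tests. By compactness, the same is true for some finite set of tests. Their vectors of slacks form a compact convex set disjoint from the nonnegative orthant. By separation, some nonnegative combination of these slacks has a negative maximum. The slacks are bounded, so we may take the weights to be rational. After repeating tests, we get a finite list whose slacks have a negative sum for every pair of profiles.

For each receiver $k$, take the cuts at receiver $k$ that occur in this list, with multiplicity. In each state, sort their values, and assign the sorted cuts to the same tests. This leaves the sum of the slacks unchanged, because $A_k^S$ is the expectation of a function of $(S,\Omega)$. The new cuts are totally ordered at each receiver. Step~2 now gives profiles for which every slack in the new list is nonnegative. This contradiction completes the proof.
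\end{IEEEproof}

\section{Capacity Region to within a Gap}\label{sec:gap}

Let
\begin{align*}
\varsigma^2=\max_{j\in[1:2]}\E\big[(b_{\bar j}-\E[b_{\bar j}|Q_j])^2\big]
\end{align*}
be the larger of the mean-square errors with which the transmitters can predict the level of the interference they cause.

\begin{thm}\label{thm:main}
For every channel \eqref{eq:model}, the region $\mathcal{R}$ in \eqref{eq:R} satisfies
\begin{align*}
\big\{([R_1-\delta_1]^+,[R_2-\delta_2]^+):(R_1,R_2)\in\mathcal{R}\big\}\ \subseteq\ \mathcal{C}\ \subseteq\ \mathcal{R}+(2.59,2.59).
\end{align*}
The total gaps $\mathsf{gap}_k=\delta_k+2.59$, $k\in[1:2]$, may be chosen in any one of the following ways.
\begin{itemize}
\item[(a)] For every fading law,
\begin{align*}
\mathsf{gap}_k=4.22+\frac1m\log(12+8\,\E\mu_k)\le4.22+\frac1m\log\big(12+4\log(1+\min(\snr_k,\inr_k))\big).
\end{align*}
\item[(b)] If $\varsigma<\infty$, then whatever the direct links and the average powers,
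\begin{align*}
\mathsf{gap}_k=4.47+\frac1m\log(28+16\varsigma^2).
\end{align*}
\item[(c)] If one cross link is identically zero,
\begin{align*}
\mathsf{gap}_k=4.22+\frac2m.
\end{align*}
\end{itemize}
\end{thm}

We comment on the statement before proving it. Suppose that each cross link is a scale factor times a variable $g$ with $\mathrm{Var}(\log g)<\infty$. The map $x\mapsto\frac12\log(1+\inr\,4^x)$ is 1-Lipschitz, so $\varsigma$ is bounded independently of the scale. Part (b) then gives a constant gap. This covers Rayleigh, Rice, Nakagami and log-normal cross links, with arbitrary direct links. For log-normal fading, the gap grows with the logarithm of the dB-variance, whereas the quantity that governs the gap in \cite{SKD} grows linearly. For constant or Rayleigh gains, the constants in \cite{ETW,SKD} are smaller than ours.

Part (a) needs no regularity at all, and so covers on-off links and widely separated states. It has the order of the gap in \cite{DTD}. Part (c) gives 10.44 bits per complex symbol when $m=2$, and it allows arbitrary dependence between the links and arbitrary CSIT.

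The region $\mathcal{R}$ depends neither on $m$ nor on the phases. Also, the outer bound allows noncausal CSIT, while the inner bound uses only its current value. None of these features can therefore change the capacity region by more than the gap.

\begin{IEEEproof}
The right inclusion is Proposition~\ref{prop:outer}. For the left one we use Proposition~\ref{prop:inner}.

(a) Take both windows to be $[0,\infty]$, so that $\eta_j=0$, and apply Jensen's inequality to \eqref{eq:delta}. Jensen's inequality also gives $\E\mu_k\le\frac12\log(1+\min(\snr_k,\inr_k))$.

(b) Put $\hat b_j=\E[b_{\bar j}|Q_j]$. Take $\lo_j=[\lfloor\hat b_j-\varsigma^2\rfloor]^+$ and $\hi_j=\lceil\hat b_j+\varsigma^2\rceil$, so that $w_j\le2\varsigma^2+2$. If $\varsigma=0$, then $\eta_j=0$. Otherwise the inequality $[\,|x|-\varsigma^2]^+\le x^2/(4\varsigma^2)$ gives $\eta_j\le1/4$. Substitute these bounds in \eqref{eq:delta}.

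(c) Let $g_{21}=0$, so that $b_2=0$. Then $\Lambda_1$ enters \eqref{eq:ABCD} only through $A_1$ and $B_1$, and both are nondecreasing in it. We may thus take $\lambda_1\equiv1$, which gives $A_1=C_1$. We also have $A_2=B_2$.

Use the windows $[0,\infty]$ in the proof of Proposition~\ref{prop:inner}. Given the state, $X_1$ is now independent of $U_1$, and $Y_2$ does not involve user~1. So the identities $A_1=C_1$ and $A_2=B_2$ hold for the mutual informations \eqref{eq:HK} as well. The loss in all eight terms is therefore bounded by \eqref{eq:loss}, and we may take $\delta_k=1.63+2/m$.
\end{IEEEproof}

\section{The gDoF Region}\label{sec:gdof}

Let $g_{kj}^2=\mathsf{P}^{\alpha_{kj}}$, where the random exponents $\alpha_{kj}\ge0$ have finite means. The joint law of the exponents and of $(Q_1,Q_2)$ is fixed. The gDoF region is the set of limits of $(R_1,R_2)/(\frac12\log\mathsf{P})$, with $(R_1,R_2)\in\mathcal{C}$, as $\mathsf{P}\to\infty$.

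Define $\mathcal{R}^\alpha$ by \eqref{eq:ABCD} and \eqref{eq:R}, with three changes. Replace $(a_k,b_k)$ by $(\alpha_{kk},\alpha_{k\bar k})$. Let $s$ range over the real interval $[0,\min(\alpha_{kk},\alpha_{k\bar k})]$. Let $\Lambda_j$ range over the nondecreasing 1-Lipschitz functions on $[0,\infty)$ that vanish at zero and depend measurably on $Q_j$.

\begin{thm}
The gDoF region is the nonnegative part of the closure of $\mathcal{R}^\alpha$.
\end{thm}
\begin{IEEEproof}
Put $N=\frac12\log\mathsf{P}$. Each level is within one of $N$ times its exponent. Linear interpolation and restriction to the integers convert between the two kinds of profile, through $\Lambda(t)=N\Lambda^\alpha(t/N)$. By the Lipschitz property, each number in \eqref{eq:ABCD} is within an absolute constant of $N$ times its counterpart. So $\mathcal{R}/N$ and $\mathcal{R}^\alpha$ are within $O(1/N)$ of each other. The gap in Theorem~\ref{thm:main}(a) is $O(\log N)$, which vanishes after division by $N$.
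\end{IEEEproof}

\section{Both Parts of the Scheme Are Needed}\label{sec:needed}

For constant gains, Gaussian HK coding \cite{ETW} and treating discrete interference as noise \cite{DTD,QHY} are each approximately optimal. Under fading neither is. In both examples below, $m=1$, there is no CSIT, $g_{21}=0$, and $\snr=4^N$ for an integer $N\ge1$. Theorem~\ref{thm:main}(c) therefore applies.

\subsection{Gaussian Inputs Do Not Suffice}

Let $g_{11}^2=\snr^2$ and $g_{22}^2=\snr$, and let $g_{12}^2$ be $0$ or $\snr^2$ with equal probability. Take $\Lambda_1(t)=t$ and $\Lambda_2(t)=\min(t,N)$, so that user~2 sends private data on a constellation of $2^N$ points. All four numbers of receiver~1 equal $3N/2$, and all four of receiver~2 equal $N$. The sum capacity is thus at least $5N/2-O(1)$.

Now consider the HK region with time sharing and power control, where each input is the sum of independent Gaussian common and private parts. Let $v$ be the private power of user~2, which depends on the time-sharing variable and has $\E v\le1$. By \eqref{eq:DA} with $k=1$,
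\begin{align*}
R_1+R_2\le\frac12\log(1+2\snr^2)+\E\Big[\frac12\log(1+\snr v)-\frac14\log(1+\snr^2v)\Big].
\end{align*}
Since $(1+\snr v)^2\le(1+\snr^2v)(1+v)$, the expectation is at most $\frac14\E\log(1+v)\le\frac14$. Hence $R_1+R_2\le2N+2$. As $N\to\infty$, Gaussian HK coding attains at most four fifths of the sum capacity.

\subsection{Treating All Interference as Noise Does Not Suffice}

Let $g_{11}^2=g_{12}^2=\snr$, and let $g_{22}^2$ be $0$ or $\snr$ with equal probability. Take $\Lambda_1(t)=t$ and $\Lambda_2=0$. All four numbers of receiver~1 equal $N$, while $A_2=B_2=0$ and $C_2=D_2=N/2$. So $(N/2,N/2)\in\mathcal{R}$, and $R_1+2R_2=3N/2-O(1)$ is achievable.

Now let the users treat interference as noise, with arbitrary single-letter inputs and a time-sharing variable $W$. That is, let $R_k\le I(X_k;Y_k|\Omega,W)$. Put $J=I(X_2;\sqrt{\snr}X_2+Z|W)$. Then $R_2\le J/2$ and $R_1\le\frac12\log(1+2\snr)-J$. Hence $R_1+2R_2\le N+1$.

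\section{Conclusion}

For every memoryless fading law and every form of current CSIT, one common and one private message per user suffice to approach the capacity region of the two-user G-IC. The private signal is described by its entropy at each resolution, rather than by its power alone. Inputs with a discrete component, which are an alternative to Gaussian coding when the gains are constant, can give strictly more degrees of freedom under fading.

One question is left open. When both cross links are present and $m$ is fixed, our gap is not bounded by a single constant over all fading laws. Its only unbounded part comes from the last term of \eqref{eq:G12}. We do not know whether that term can be removed, or whether the capacity region of a rapidly fading channel really differs from $\mathcal{R}$ by an unbounded amount.

\begin{thebibliography}{99}

\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.

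\bibitem{CMGE} H.-F. Chong, M.~Motani, H.~K. Garg, and H.~El~Gamal, ``On the Han--Kobayashi region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~7, 2008.

\bibitem{EGK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{ETW} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

\bibitem{DTD} A.~Dytso, D.~Tuninetti, and N.~Devroye, ``Interference as noise: Friend or foe?'' arXiv:1506.02597, 2015.

\bibitem{QHY} M.~Qiu, Y.-C. Huang, and J.~Yuan, ``Discrete signaling and treating interference as noise for the Gaussian interference channel,'' arXiv:2006.00151, 2020.

\bibitem{Tuninetti} D.~Tuninetti, ``Gaussian fading interference channels: Power control,'' in \emph{Proc. Asilomar Conf. Signals, Systems and Computers}, 2008.

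\bibitem{Sankar} L.~Sankar, X.~Shang, E.~Erkip, and H.~V. Poor, ``Ergodic fading interference channels: Sum-capacity and separability,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{Farsani} R.~K. Farsani, ``The capacity region of the wireless ergodic fading interference channel with partial CSIT to within one bit,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

\bibitem{SKD} J.~Sebastian, C.~Karakus, and S.~Diggavi, ``Approximate capacity of fast fading interference channels with no instantaneous CSIT,'' \emph{IEEE Trans. Commun.}, vol.~66, no.~12, 2018.

\bibitem{TY} D.~N.~C. Tse and R.~D. Yates, ``Fading broadcast channels with state information at the receivers,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, 2012.

\bibitem{ZG} Y.~Zhu and D.~Guo, ``Ergodic fading Z-interference channels without state information at transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

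\bibitem{Vahid} A.~Vahid, M.~A. Maddah-Ali, A.~S. Avestimehr, and Y.~Zhu, ``Binary fading interference channel with no CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017.

\bibitem{ZS} Y.~Zhu and C.~Shen, ``On layered erasure interference channels without CSI at transmitters,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.

\bibitem{RPV} A.~Raja, V.~M. Prabhakaran, and P.~Viswanath, ``The two-user compound interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

\bibitem{BT} G.~Bresler and D.~Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{European Trans. Telecommun.}, vol.~19, no.~4, 2008.

\bibitem{AKB} A.~Ashikhmin, G.~Kramer, and S.~ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, 2004.

\bibitem{MMRU} C.~M\'easson, A.~Montanari, T.~J. Richardson, and R.~Urbanke, ``The generalized area theorem and some of its consequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

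\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak, ``Maximizing a monotone submodular function subject to a matroid constraint,'' \emph{SIAM J. Comput.}, vol.~40, no.~6, 2011.

\bibitem{Owen} A.~B. Owen, ``Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences,'' in \emph{Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing}. Springer, 1995.

\bibitem{PS} Y.~Peres and B.~Solomyak, ``How likely is Buffon's needle to fall near a planar Cantor set?'' \emph{Pacific J. Math.}, vol.~204, no.~2, 2002.

\end{thebibliography}

\end{document}
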